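\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bd}{{\boldsymbol d}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bxi}{{\boldsymbol \xi}}
\newcommand{\nul}{{\boldsymbol 0}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak}
\newcommand{\fin}{{\hfill $\Box$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\title{A short proof of the classification\\ of isotropic 2-attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
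Protasov and Zaitseva proved that an isotropic two-digit attractor in~$\re^d$ is
affinely similar to a cube, to a product of dragons, or to a product of bears, and
that these three types are different. We give a short proof that uses only
elementary algebra. One polynomial identity lists the possible spectra, a
regrouping of the digit expansion gives the product structure, and a count of lines
separates the types. As a complement, we determine exactly when two arbitrary
2-attractors, isotropic or not, are affinely similar.
\end{abstract}

\sect{1. Introduction}

Let $M$ be an integer $d\times d$ matrix with $|\det M|=2$ that is {\em expanding}:
it has no eigenvalues in the closed unit disc. Let $\bd_0,\bd_1\in\z^d$ be two
{\em digits}, that is, vectors with $\bd_1-\bd_0\notin M\z^d$.

\begin{defi}
The 2-attractor generated by $M$ and $\bd_0,\bd_1$ is the compact set
$$
G\ =\ \Bigl\{\ \sum_{n=1}^{\infty}M^{-n}\ba_n\ :\ \ba_n\in\{\bd_0,\bd_1\}\ \Bigr\}.
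$$
It is isotropic if $M$ is diagonalizable over~$\mathbb C$ and all its eigenvalues
have the same modulus.
\end{defi}

These sets are multivariate analogues of the unit segment in the binary system.
The familiar plane examples are the square, the dragon (twindragon), and the bear
(tame twindragon). Protasov and Zaitseva~\cite[Theorems 3 and 4]{PZ} discovered that
in the isotropic case higher dimensions bring nothing but powers of these sets and
of the segment.
\smallskip

\textbf{The results.} We prove this classification in full, including the fact that
the three types are different (Theorem~\ref{th.main}). The proof occupies
Sections~2 and~3 and quotes no result on attractors.

The proof in~\cite{PZ} uses Jordan forms to remove the dependence on the digits.
It treats odd dimensions by the uniqueness theorem for refinement equations. In even
dimensions it pairs off the terms in Vieta's formulas, constructs a block matrix, and
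appeals to the plane classification. The types are then distinguished by H\"older
exponents computed in other papers. Here all dimensions are handled at once, the
plane case is obtained rather than assumed, and the distinguishing invariant is read
directly from the digit expansion.

The last two sections are complements, not needed for Theorem~\ref{th.main}. In
Section~4 we deduce from known plane results that the three types are homeomorphic
but not bi-Lipschitz equivalent~\cite[Theorem 5]{PZ}. In Section~5 we find all affine
similarities between arbitrary 2-attractors (Theorem~\ref{th.uniq}). This gives an
elementary proof of the uniqueness theorem~\cite[Theorem 8]{PZ}, whose statement
needs a correction (Remark~\ref{r.corr}).
\smallskip

\textbf{Earlier work.} The plane 2-attractors were studied in~\cite{B91,BG}.
The reduction to the companion matrix is due to Gelbrich~\cite{Gel}. We follow
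Bandt~\cite[Section 6]{B10} in combining it with symmetric digits. The irreducibility
argument in Proposition~\ref{p.normal} is well known, cf.~\cite{KL}. Bandt also
settled the isotropic case for $d=3$ by comparing
coefficients~\cite[Theorem 2.3]{B10}. The identity that we use for all~$d$ is the
classical one for self-inversive polynomials. The list of polynomials and the idea of
a product decomposition belong to~\cite{PZ}. Our invariant~$\nu$ is a reduced form of
the analysis of convex hulls by Strichartz and Wang~\cite{SW} and
in~\cite[Section 7]{PZ}. The latter could also serve to separate the types, but we
need no convex geometry. All references to~\cite{PZ} concern the arXiv text of July
2020, which we have not compared with the journal version.
\smallskip

\textbf{Notation.} We write $G\cong G'$ if the sets are {\em affinely similar},
i.e., an invertible affine map takes one onto the other, and $G^k$ for the direct
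product of $k$ copies of~$G$. A polynomial $p(z)=\sum_{j=0}^d a_jz^j$ with integer
coefficients is {\em admissible} if $a_d=1$, $a_0=\pm2$, and all its roots lie outside
the closed unit disc. It is {\em isotropic} if its roots have equal moduli. Its
{\em opposite} is $p^-(z)=(-1)^dp(-z)$, and its companion matrix is~$C_p$.

\sect{2. The polynomial determines the 2-attractor}

Put $\be=\frac12(\bd_1-\bd_0)$. The digits are $\frac12(\bd_0+\bd_1)\pm\be$, so $G$ is
a translate of
$$
S(M,\be)\ =\ \Bigl\{\ \sum_{n=1}^\infty\pm\,\bv_n\ \Bigr\},
\qquad \bv_n=M^{-n}\be,
$$
where the signs are chosen independently. For an admissible~$p$, let
$G_p=S(C_p,\be_1)$, where $\be_1$ is the first basis vector.

\begin{prop}\label{p.normal}
Let an integer matrix $M$ have an admissible characteristic polynomial~$p$, and let
$\be\in\q^d\setminus\{\nul\}$. Then $p$ is irreducible over~$\q$, the vectors
$\be,M\be,\dots,M^{d-1}\be$ form a basis of~$\re^d$, and $S(M,\be)\cong G_p$.
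\end{prop}
{\tt Proof.} A nonconstant monic integer factor of $p$ has a free term of modulus
greater than one. Since $2$ is prime, $p$ is not a product of two such factors, and
so it is irreducible by Gauss's lemma. The monic rational polynomial $f$ of least
degree with $f(M)\be=\nul$ divides $p$, hence equals~$p$. Thus
$\be,\dots,M^{d-1}\be$ are independent over~$\q$, and therefore over~$\re$. In this
basis $M$ becomes $C_p$ and $\be$ becomes~$\be_1$.
\fin

Conversely, every admissible $p$ comes from a 2-attractor. Indeed, the first row of
$C_p$ is $(0,\dots,0,\pm2)$, so $\nul$ and $\be_1$ are digits for~$C_p$. The roots of
the irreducible polynomial $p$ are simple, so this attractor is isotropic whenever
$p$~is. Moreover, $S(-M,\be)=S(M,\be)$, and therefore
\begin{equation}\label{eq.sign}
G_{p^-}\ \cong\ G_p .
\end{equation}

Three polynomials will matter. The set $G_{t-2}=\{\sum\pm2^{-n}\}$ is the
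{\em segment} $[-1,1]$. The {\em dragon} is $G_{t^2-2t+2}$ and the {\em bear} is
$G_{t^2-t+2}$. In the last two cases we identify $\re^2$ with $\mathbb C$ by sending
$\be,M\be$ to $1,\lambda$, where $\lambda$ is a root of the polynomial. Then
$\bv_n=\lambda^{-n}$, with $\lambda=1+i$ for the dragon and
$\lambda=\frac12(1+i\sqrt7)$ for the bear.

\sect{3. The list of isotropic 2-attractors}

\begin{theorem}[Protasov, Zaitseva]\label{th.main}
For odd $d$, every isotropic 2-attractor in $\re^d$ is a parallelepiped. For even
$d$, there are exactly three of them up to affine similarity: the cube, the product
of $d/2$ dragons, and the product of $d/2$ bears.
\end{theorem}

We find the polynomials, then the sets they generate, and then an invariant that
tells these sets apart.

\begin{lemma}\label{l.poly}
The admissible isotropic polynomials of degree $d$ are $z^d\pm2$ and, if $d=2k$, also
$z^{2k}\pm2z^k+2$ and $z^{2k}\pm z^k+2$.
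\end{lemma}
{\tt Proof.} The roots of such a polynomial $p$ lie on the circle $|z|=r=2^{1/d}$.
On this circle the map $z\mapsto r^2/z$ is complex conjugation, so it permutes the
roots. Hence
$$
z^d\,p(r^2/z)\ =\ a_0\,p(z),\qquad\text{that is,}\qquad
2^{2j/d}a_j\ =\ a_0\,a_{d-j}\quad(0\le j\le d).
$$
If $a_j\neq0$, then $2^{2j/d}$ is rational, so $j\in\{0,d/2,d\}$. Thus either
$p=z^d\pm2$, or $d=2k$ and $p=z^{2k}+a_kz^k+a_0$ with $a_k\ne0$. In the second case
the equation for $j=k$ gives $a_0=2$. Both roots of $t^2+a_kt+2$ have
modulus~$r^k=\sqrt2$, so $|a_k|\le2\sqrt2<3$. Conversely, the roots of each listed
polynomial have modulus~$2^{1/d}$.
\fin

\begin{lemma}\label{l.prod}
If $p(z)=q(z^k)$ is admissible, then $G_p\cong(G_q)^k$.
\end{lemma}
{\tt Proof.} Clearly $q$ is admissible. Let $M=C_p$, $\be=\be_1$, $A=M^k$, and let $V$
be the span of $\be,A\be,\dots,A^{d/k-1}\be$. Since $q(A)=0$, the operator $A$ maps $V$
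onto itself and has the matrix $C_q$ in this basis. So $K=S(A,\be)\subset V$ is a copy
of~$G_q$. Sorting the basis $\be,M\be,\dots,M^{d-1}\be$ by the exponent modulo $k$ gives
\begin{equation}\label{eq.sum}
\re^d\ =\ V\oplus MV\oplus\dots\oplus M^{k-1}V .
\end{equation}
Sort the series $\sum\pm\bv_n$ in the same way. Each $n\ge1$ is uniquely written as
$km-j$ with $m\ge1$ and $0\le j<k$, and then $\bv_n=M^jA^{-m}\be\in M^jV$. Therefore
$G_p=K+MK+\dots+M^{k-1}K$, and this sum is direct by~(\ref{eq.sum}).
\fin

\begin{lemma}\label{l.lines}
The number $\nu\le\infty$ of distinct lines among $\re\bv_1,\re\bv_2,\dots$ is an affine
invariant of the set $S(M,\be)$.
\end{lemma}
{\tt Proof.} To maximize a linear functional $\bxi$ on $S(M,\be)$, one must give each
$\bv_n$ the sign of $(\bxi,\bv_n)$. This sign is free exactly when
$(\bxi,\bv_n)=0$. So the functionals with more than one maximum point form the set
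$\bigcup_n\bv_n^\perp$. This set contains exactly $\nu$ hyperplanes, because a real
vector space is not a countable union of proper subspaces. An invertible affine map
of $S(M,\be)$ transforms this set of functionals by a linear isomorphism.
\fin

{\tt Proof of Theorem~\ref{th.main}.} By Section~2, the isotropic 2-attractors are, up
to affine similarity, the sets $G_p$ with $p$ listed in Lemma~\ref{l.poly}.
By Lemma~\ref{l.prod} and~(\ref{eq.sign}), the three pairs of polynomials give,
respectively, the product of $d$ segments, of $d/2$ dragons, and of $d/2$ bears. The
last two occur if and only if $d$ is even.

It remains to compute $\nu$. By~(\ref{eq.sum}), its value for $q(z^k)$ is $k$ times its
value for~$q$. The segment has one line. The dragon has four, since
$\arg(1+i)=\pi/4$. For the bear, $\lambda^2=\lambda-2$, so
$\lambda(x\lambda+y)=(x+y)\lambda-2x$. By induction, $\lambda^n=x\lambda+y$ with $x$ odd
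and $y$ even for every $n\ge1$. Hence $\lambda^n$ is never real, and all the lines
$\re\lambda^{-n}$ are distinct. The three types thus have $\nu=d$, $\,2d$, and
$\infty$.
\fin

\sect{4. The topology of the three types}

In this section, and only here, we quote results on attractors. They concern the
plane.
\smallskip

\noindent\textbf{Theorem A.} {\em The dragon and the bear are homeomorphic to a
closed disc~{\rm\cite{BG,BW}}. The Hausdorff dimensions of their boundaries are
$2\log_2\rho$, where $\rho$ is the real root of $x^3-x^2-2$ for the dragon and of
$x^3-x-2$ for the bear~{\rm\cite{LL}}.}
\smallskip

These dimensions are $1.52\ldots$ and $1.21\ldots$, respectively.

\begin{cor}
Every isotropic 2-attractor in $\re^d$ is homeomorphic to a closed ball. For
even~$d$, no bi-Lipschitz map of $\re^d$ takes one of the three types onto another.
In particular, no $C^1$-diffeomorphism does.
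\end{cor}
{\tt Proof.} Products of segments and products of discs are topological balls. Let
$d=2k$ and let $K$ be the square, the dragon, or the bear. The boundary of $K^k$
is a union of $k$ copies of $\partial K\times K^{k-1}$. The factor $K^{k-1}$ contains
a cube and is contained in a cube, so by the product
formula~\cite[Chapter 7]{Fal} this boundary has Hausdorff dimension
$d-2+\dim_H\partial K$. The three values are different, while bi-Lipschitz maps
of~$\re^d$ and $C^1$-diffeomorphisms preserve boundaries and their dimensions.
\fin

\sect{5. Which polynomials generate the same attractor?}

We now drop the isotropy assumption. The {\em step} of $p=\sum a_jz^j$ is the greatest
common divisor of the indices $j$ with $a_j\neq0$. It is the largest $k$ for which
$p(z)=q(z^k)$.

\begin{theorem}\label{th.uniq}
Let $p(z)=q(z^k)$ be an admissible polynomial of step $k$. An admissible polynomial
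$\tilde p$ satisfies $G_{\tilde p}\cong G_p$ if and only if $\tilde p(z)=q(z^k)$ or
$\tilde p(z)=q^-(z^k)$.
\end{theorem}

As in~\cite[Section 9]{PZ}, the plan is to recover the unordered vectors $\pm\bv_n$ from
the attractor, and then the matrix from these vectors. Both stages are done
differently here.

A {\em trajectory} is a sequence $\bv_n=M^{-n}\be$, $n\ge1$, where $M$ is a real
expanding matrix and $\be,\dots,M^{d-1}\be$ is a basis. Its {\em step} is that of the
characteristic polynomial $p$ of~$M$. Its {\em track} is the unordered set of the
pairs $\pm\bv_n$, which are distinct because $M$ is expanding. Any $d$ consecutive
terms form a basis. Hence, up to a factor, the only linear relation among
$\bv_n,\dots,\bv_{n+d}$ is $p(M)\bv_{n+d}=\nul$, that is,
\begin{equation}\label{eq.rel}
\bv_n+a_{d-1}\bv_{n+1}+\dots+a_0\bv_{n+d}\ =\ \nul .
\end{equation}

\begin{lemma}\label{l.split}
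If $\re^d=U\oplus W$ and a trajectory of step $k$ is contained in $U\cup W$, then
$\bv_n$ and $\bv_{n+k}$ lie in the same summand for every~$n$.
\end{lemma}
{\tt Proof.} Project~(\ref{eq.rel}) onto the summand containing $\bv_n$. We get a
relation with the same coefficient at $\bv_n$, which must be~(\ref{eq.rel}) again. So
$\bv_{n+d-j}$ is in that summand whenever $a_j\ne0$. Thus the sequence of summands has
the periods $d-j$, for $j<d$ with $a_j\neq0$. Their greatest common divisor~$k$ is
then also a period.
\fin

\begin{lemma}\label{l.order}
If two trajectories with matrices $M$ and $\tilde M$ have the same track, and the
first has step~$1$, then $\tilde M=\pm M$.
\end{lemma}
The proof is given in the Appendix.
\medskip

{\tt Proof of Theorem~\ref{th.uniq}.} Sufficiency follows from Lemma~\ref{l.prod}
and~(\ref{eq.sign}). Conversely, let $G_{\tilde p}\cong G_p$. After a linear change
of one of the sets, we have two trajectories, with polynomials $p$ and $\tilde p$,
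whose sets $\{\sum\pm\bv_n\}$ and $\{\sum\pm\tilde\bv_n\}$ differ by a translation.

If two terms of a trajectory are collinear, then a positive power of its matrix is
scalar. In that case its polynomial is isotropic and $\nu<\infty$. By
Lemma~\ref{l.lines}, this happens for both trajectories or for neither. If it happens
for both, then the values of $\nu$ found in Section~3 place $p$ and $\tilde p$ in the
same pair of Lemma~\ref{l.poly}, as required.

Suppose it happens for neither. A functional $\bxi$ then has exactly two maximum
points on $\{\sum\pm\bv_n\}$ if and only if it vanishes at exactly one~$\bv_n$, and these
points differ by $2\bv_n$. Every $n$ occurs, since $\bv_n^\perp$ is not covered by the
other hyperplanes~$\bv_m^\perp$. So the two trajectories have the same track.

By Lemma~\ref{l.split} and~(\ref{eq.sum}), $m\equiv n\pmod k$ if and only if no
decomposition $\re^d=U\oplus W$ with the track contained in $U\cup W$ separates $\bv_m$
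from~$\bv_n$. Hence the track determines its partition into residue classes. In
particular, $\tilde p$ also has step $k$, say $\tilde p(z)=\tilde q(z^k)$. Take one
class. Within its linear span it is the track of a trajectory of $M^k$ with
polynomial~$q$, which has step~$1$. It is also the track of a trajectory of
$\tilde M^k$ with polynomial~$\tilde q$. By Lemma~\ref{l.order}, $\tilde q=q$ or
$\tilde q=q^-$.
\fin

A polynomial of step $1$ with a nonzero free term differs from its opposite, since
otherwise it would be a polynomial in~$t^2$. This gives the following count.

\begin{cor}\label{c.count}
The number of 2-attractors in $\re^d$, up to affine similarity, is exactly half the
number of admissible polynomials of degree~$d$.
\end{cor}

\begin{remark}\label{r.corr}
{\em In \cite[Section 9]{PZ} the condition for similarity is stated as
$\tilde p\in\{p,p^-\}$. This agrees with Theorem~\ref{th.uniq} when $k$ is odd, but it
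fails when $k$ is even. For example, $z^4+z^2+2$ and $z^4-z^2+2$ are neither equal
nor opposite, yet both generate the product of two bears. Accordingly, the $36$
quartic polynomials counted in~\cite[Table 1]{PZ} generate $18$ attractors rather
than~$21$.}
\end{remark}

\sect{Appendix}

{\tt Proof of Lemma~\ref{l.order}.} The matrix $\sum_n\bv_n\bv_n^T$ is positive definite
and depends only on the track. Choose coordinates in which it equals~$I$. (This is
the input-normal form of linear control theory.) For $B=M^{-1}$ we get
$BB^T=I-\bv_1\bv_1^T$. Since $B^TB$ and $BB^T$ have the same eigenvalues,
$I-B^TB=\bw\bw^T$ for some vector~$\bw$. Thus
\begin{equation}\label{eq.drop}
|\bx|^2-|B\bx|^2\ =\ (\bw,\bx)^2,\qquad \bx\in\re^d .
\end{equation}
So the lengths $|\bv_n|$ do not increase. By the same argument, this holds for every
trajectory with this track. It remains to deal with equal lengths and with signs.

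Call $m\ge1$ a {\em cut} if all trajectories with this track have the same set of
first $m$ pairs. By~(\ref{eq.drop}), every $m$ with $(\bw,\bv_m)\neq0$ is a cut, because
the first $m$ pairs are then strictly longer than all the others. Such $m$ exist,
since $\bv_n\to\nul$.

{\em A sum of two cuts $m,n$ is a cut.} Delete the first $m$ terms from $(\bv_j)$ and
from any other trajectory with the same track. The two tails are trajectories with a
common track. The first tail is the image of $(\bv_j)$ under the isomorphism~$B^m$, so
$n$ is a cut for it as well. Hence the next $n$ pairs also agree as sets.

{\em The greatest common divisor $g$ of all $m$ with $(\bw,\bv_m)\ne0$ is~$1$.} Let
$p_0(z)=\sum_{g\mid j}a_jz^j$. For $n>d$, put $\bx_n=p_0(M)\bv_n$, so that
$$
(\bw,\bx_n)\ =\ \sum_{g\mid j}a_j\,(\bw,\bv_{n-j}).
$$
If $g\nmid n$, every term is zero. If $g\mid n$, the omitted terms with $g\nmid j$ are
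zero, so the sum equals $(\bw,p(M)\bv_n)=0$. Since $\bx_{n+1}=B\bx_n$,
(\ref{eq.drop}) shows that $|\bx_n|$ is constant. As $\bx_n\to\nul$, we have
$\bx_n=\nul$. This is a relation among $\bv_{n-d},\dots,\bv_n$ with the coefficient
$a_0\ne0$ at $\bv_n$, so it coincides with~(\ref{eq.rel}). Thus $p_0=p$, and $g$
divides the step, which is~$1$.

The last two statements imply that all large integers are cuts. Therefore
$\tilde\bv_n=\pm\bv_n$ for all large~$n$, and for these $n$ the operator
$T=M\tilde M^{-1}$ satisfies $T\bv_n=\pm M\bv_{n+1}=\pm\bv_n$. So a tail of $(\bv_n)$,
which spans $\re^d$, lies in the union of $\ker(T-I)$ and $\ker(T+I)$. By
Lemma~\ref{l.split} it lies in one of them. Hence $T=\pm I$.
\fin

\end{document}
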